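\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Pb}{\bar{P}}

\title{Ulam's method on random nets: a local approach to learning\\ the physical measure of the Lorenz attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ulam's method replaces a chaotic system by a finite Markov chain, whose transition probabilities are measured from short trajectories started in small cells. It has long been used to compute the physical measure of the Lorenz attractor, without a proof that it converges there. We prove that it converges almost surely when the cells are the Voronoi cells of a $\delta$-net extracted greedily from random points. No noise is added, the cells are not adapted to the dynamics, and $O(\log(1/\delta))$ trajectories per cell suffice; this order is optimal for almost sure convergence. The result holds for the classical Lorenz equations with any time step, and for every sectional-hyperbolic attractor with all but countably many time steps. It follows from a comparison theorem that requires only exponential growth of the norm of the derivative: against any bounded test function fixed in advance, the output of the method is stationary, up to a power of $\delta$, for the system perturbed by independent additive noise. Choosing the test function by a Poisson equation, we show that in the presence of a dominated splitting every limit of the method has entropy at least the rate of volume growth along the dominating bundle.
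\end{abstract}

\section{Introduction}

In chaotic models from fluid mechanics, climate science and many other fields, individual trajectories cannot be predicted for long, and the quantities of interest are long-time averages. These are described by a physical, or Sinai--Ruelle--Bowen (SRB), measure, which for a dissipative system is usually singular. Ulam \cite{Ulam} proposed to compute invariant measures from short trajectories alone. One divides the state space into small cells, records which fraction of each cell is carried into each other cell in one step, and takes a stationary vector of the resulting matrix. This construction underlies set-oriented numerics \cite{DHJR,DJ} and Markov state models \cite{Prinz}, and the Lorenz attractor is one of its standard test cases. Does it give the right answer there as the cells shrink? Must the cells be adapted to the dynamics? How many trajectories does each cell need?

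Convergence is known for large classes of piecewise expanding maps \cite{Li,DZ,BK} and for interval maps with a neutral fixed point \cite{Murray}, while a discontinuous counterexample appears in \cite{Blank}. For systems with both expansion and contraction, the published results use special structure or change the method. Froyland \cite{Froyland} treats two-dimensional Anosov maps using Markov partitions. Dellnitz and Junge \cite{DJ} and Blank, Keller and Liverani \cite{BKL} add noise on a scale much larger than the cells. Crimmins and Froyland \cite{CF}, who survey these approaches, replace the cells by Fourier modes. Galatolo and Nisoli \cite{GN} treat planar Lorenz-like maps that contract a known family of parallel segments. Recent work concerns nonautonomous systems \cite{GLN} and maps with additive noise \cite{BV}. The Lorenz flow has a neutral direction and an equilibrium inside its attractor, and we know of no convergence theorem for Ulam's method applied to it, for any family of partitions. We prove one here.

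Our starting point is the ATLAS method of Crosskey and Maggioni \cite{CM} for learning diffusions. They run short paths from a $\delta$-net and model the dynamics near each net point with constant coefficients. Following \cite{MST}, they then certify the stationary distribution in two steps: the learned and the reference generators agree on average along the learned process, and this agreement is tested on the solution of the Poisson equation of the reference process. We use the same net and the same two steps. Our reference process is the given system with independent noise of constant law.

The first step needs a new argument. In \cite{CM} the local error is small and the Poisson solution is smooth. Here the Poisson solution may oscillate on the scale of a cell, where the local error is of order one. The errors do cancel, however, because distant parts of a random net are independent. We prove that the chain almost never comes back to a place it has seen, for a number of steps polynomial in $1/\delta$. As in the theory of random walks in random environments, such a path meets independent randomness at each step.

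The last ingredient is an entropy estimate for the reference process. It adapts the arguments of Cowieson and Young \cite{CY}, Catsigeras, Cerminara and Enrich \cite{CCE}, and Crovisier, Yang and Zhang \cite{CYZ}. Stability of Lorenz-type attractors under suitably regular noise has been studied before \cite{Kifer,MM}. Such results do not apply directly to Ulam's chain, whose noise has a law that changes discontinuously, on the scale of the noise itself.

Section \ref{s:main} gives an overview, and section \ref{s:alg} specifies the algorithm. The theorems and their proofs occupy section \ref{s:theory}. Section \ref{s:ex} contains applications, and section \ref{s:disc} lists what remains open.

\section{Construction and Main Results}\label{s:main}

Let $\X$ be $\R^d$ or the flat torus $\R^d/\mathbb{Z}^d$, and let $V\subset\X$ be nonempty, bounded and open. The system is a $C^2$ embedding $f$ of a neighborhood of $\Vb$ into $\X$, with $f(\Vb)\subset V$. Its attracting set is $\Lambda=\bigcap_{n\ge0}f^n(\Vb)$. For a flow, $f$ is the time-$\tau$ map. Our basic assumption is that for some $c_0,\lambda>0$
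\begin{equation}
\|Df^n(x)\|\ge c_0e^{\lambda n}\qquad\text{for all }x\in\Vb,\ n\ge0. \tag{G}
\end{equation}
Neutral directions and equilibria are allowed.

\subsection{Main Ideas and Steps}
The inputs are a simulator that evaluates $f$, a scale $\delta=1/N$, an oversampling factor $T$, and a number $p$ of paths per cell. There are three steps:
\begin{itemize}
\item[(i)] \textbf{net construction}: thin a random sample to a $\delta$-separated set, and form its Voronoi cells;
\item[(ii)] \textbf{learning the chain}: apply $f$ once to $p$ random points of each cell, and count transitions;
\item[(iii)] \textbf{equilibrium}: compute a stationary vector, which defines a measure $\mu_N$ on $V$.
\end{itemize}
One step of the learned chain applies $f$ and then jumps to a random point of the cell it has reached. Averaged over the net, the jump has essentially the same law $\rho$ everywhere. This suggests the reference process
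\begin{equation}\label{e:ref}
Y_{t+1}=f(Y_t)+\zeta_t,\qquad \Pb\Psi(x)=\int\Psi(f(x)+\zeta)\rho(\zeta)\,d\zeta,
\end{equation}
where the $\zeta_t$ are independent with density $\rho$. It appears only in the analysis. The algorithm draws its net once and keeps it fixed.

\subsection{Theoretical guarantees}
In informal terms, Theorem \ref{t:cons} says that under (G), with $p$ of order $\log N$,
\[
|\mu_N(\Psi-\Pb\Psi)|\le\delta^\beta\|\Psi\|_\infty
\]
with high probability, for any bounded $\Psi$ chosen before the net. No smoothness of $\Psi$ is required. Taking $\Psi$ to solve a Poisson equation for $\Pb$, we transfer long-time information from \eqref{e:ref} to $\mu_N$. This gives an entropy inequality for all limits of $\mu_N$ (Theorem \ref{t:ent}), which for Lorenz-type attractors identifies the limit (Theorem \ref{t:lor}).

\subsection{Examples}
The main example is the Lorenz system
\begin{equation}\label{e:lorenz}
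\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z,
\end{equation}
with $V$ a trapping neighborhood of its strange attractor. For every $\tau>0$, the measures $\mu_N$ converge almost surely to the physical measure. At the other extreme, if $f$ is the identity of the torus then every cell is absorbing, and the chain bears no resemblance to \eqref{e:ref}. Some assumption like (G) is therefore needed.

\section{Algorithm}\label{s:alg}

We assume throughout that $T=T_N$ satisfies $T/\log N\to\infty$ and $\log T/\log N\to0$; for instance $T=(\log N)^2$.

\subsection{Net construction}
Let $D$ be the $1$-neighborhood of $V$ in $\X$. Draw a Poisson sample in $D$ with intensity $T\delta^{-d}$, and give its points independent uniform arrival times in $[0,1]$. Go through the points in order of arrival, and accept a point if it is at distance at least $\delta$ from all points accepted before. The accepted points form the net.

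The Voronoi cells of the net partition $\X$, with ties given to the earliest net point. We write $Q(x)$ for the cell containing $x$, and call the net point of a cell its center. The states of the chain are the cells contained in $V$; they form the set $\St$.

\subsection{Learning Phase}
For $Q\in\St$, draw $p$ independent uniform points in $Q$, independently for different cells, and let $u_Q$ be their empirical measure. We also allow $p=\infty$, meaning that $u_Q$ is normalized volume on $Q$. The learned and the exact Ulam matrices are
\[
\widehat P(Q,Q')=u_Q(f^{-1}Q'),\qquad P(Q,Q')=\frac{\vol(Q\cap f^{-1}Q')}{\vol(Q)}.
\]
By Lemma \ref{l:net} below, they are stochastic matrices on $\St$ with overwhelming probability. An \emph{Ulam measure} is any measure
\[
\mu_N=\sum_{Q\in\St}\pi(Q)\,u_Q,
\]
where $\pi$ is a stationary probability vector of $\widehat P$. We do not assume that $\pi$ is unique. A \emph{limit measure} is a weak limit of Ulam measures along a sequence $N_i\to\infty$. Since the cells shrink, replacing $u_Q$ by any other probability on $Q$ in the last display leaves the limit measures unchanged.

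\subsubsection{Computational cost}
There are $O(\delta^{-d})$ states, and each row of $\widehat P$ has $O(1)$ nonzero entries. With $p$ of order $\log N$, the matrix costs $O(\delta^{-d}\log(1/\delta))$ evaluations of $f$, all of which can run in parallel.

\section{Theoretical Results and Guarantees}\label{s:theory}

\subsection{Theorem Statement}
Probabilities in the theorems refer to the net and to the sample points. The runs for different $N$ may be coupled in any way.

\begin{theorem}\label{t:cons}
Assume \emph{(G)}. There are $\beta,C_1>0$ and, for each large $N$, a probability density $\rho$ on $\R^d$, supported in $\{|\zeta|\le4\delta\}$ and bounded by $C_d\delta^{-d}$, with the following property. If $N$ is large and $C_1\log N\le p\le\infty$, then for every bounded Borel function $\Psi$ on $\Vb$, with probability at least $1-N^{-2}$ all Ulam measures satisfy
\begin{equation}\label{e:cons}
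|\mu_N(\Psi)-\mu_N(\Pb\Psi)|\le\delta^\beta\|\Psi\|_\infty .
\end{equation}
The threshold for $N$ does not depend on $\Psi$.
\end{theorem}

A continuous $Df$-invariant splitting $\R^d=E(z)\oplus F(z)$ over $\Lambda$, with constant dimensions and $F\neq0$, is \emph{dominated} if
\[
\|Df^n|_{E(z)}\|\,\|(Df^n|_{F(z)})^{-1}\|\le C\sigma^n\qquad(z\in\Lambda,\ n\ge0)
\]
for some $\sigma<1$. Put $\psi(z)=\log|\det Df|_{F(z)}|$. We call $F$ \emph{volume expanding} if $\sum_{t<n}\psi(f^tz)\ge\lambda_0n-C$ for some $\lambda_0>0$ and all $z\in\Lambda$, $n\ge0$. We write $h_\mu(f)$ for the Kolmogorov--Sinai entropy.

\begin{theorem}\label{t:ent}
Let $E\oplus F$ be a dominated splitting over $\Lambda$. If $F$ is volume expanding, then \emph{(G)} holds. If \emph{(G)} holds and $p\ge C_1\log N$, then almost surely every limit measure $\mu$ is $f$-invariant, is carried by $\Lambda$, and satisfies
\begin{equation}\label{e:ent}
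h_\mu(f)\ge\int\psi\,d\mu .
\end{equation}
\end{theorem}

Now let $(\varphi_t)$ be the flow of a $C^2$ vector field, with $\varphi_t(\Vb)\subset V$ for $t>0$. The set $\Lambda=\bigcap_{t\ge0}\varphi_t(\Vb)$ is a \emph{sectional-hyperbolic attractor} if it is transitive, its equilibria are hyperbolic, and it has a flow-invariant dominated splitting $E\oplus F$ such that $E$ is uniformly contracted, $\dim F\ge2$, and area on every $2$-plane in $F$ grows at a uniform exponential rate. In dimension three this is also called singular-hyperbolic. An \emph{SRB measure} is an invariant probability with a positive Lyapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds. A sectional-hyperbolic attractor carries exactly one SRB measure $\mu_*$ for the flow, and it is ergodic and physical (\cite{LpY}; see \cite{APPV} for $d=3$).

\begin{theorem}\label{t:lor}
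Let $\Lambda$ be a sectional-hyperbolic attractor, $f=\varphi_\tau$, and $p\ge C_1\log N$. If $\mu_*$ is ergodic for $\varphi_\tau$, which is the case for all but countably many $\tau>0$, then almost surely
\[
\mu_N\longrightarrow\mu_*\quad\text{weakly},
\]
for every choice of the stationary vectors. For the Lorenz system \eqref{e:lorenz} this holds for every $\tau>0$.
\end{theorem}

We add three remarks.
\begin{itemize}
\item[(i)] The constant $C_1$ depends on $f$. The choice $p=\lceil(\log N)^2\rceil$ works for every $f$, and the exact method $p=\infty$ is included.
\item[(ii)] If the Poisson equation $\Psi-\Pb\Psi=\phi-\bar\phi$ has a bounded solution, with $\bar\phi$ constant, then \eqref{e:cons} gives $|\mu_N(\phi)-\bar\phi|\le\delta^\beta\|\Psi\|_\infty$. This requires no invariant splitting.
\item[(iii)] The order $p\asymp\log N$ cannot be lowered in Theorem \ref{t:lor}; see Proposition \ref{p:sharp}.
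\end{itemize}

\subsection{Preliminaries for Proofs}
Balls $B(x,r)$ are open, and $\omega_d$ is the volume of the unit ball. On the torus, differences of nearby points are regarded as vectors. The number $N$ is always taken sufficiently large, and $C$ denotes constants independent of $N$. Fix $L\ge2$ such that on $\Vb$
\begin{gather*}
L^{-1}|x-y|\le|f(x)-f(y)|\le L|x-y|,\qquad \|Df\|,\ \|(Df)^{-1}\|\le L,\\
\|Df(x)-Df(y)\|\le L|x-y|,\qquad |f(y)-f(x)-Df(x)(y-x)|\le L|x-y|^2,
\end{gather*}
the last inequality being for nearby points. Under (G), put $\lambda_1=\lambda/10$ and $C_2=4L/(1-e^{-\lambda_1})$, and fix an integer $j\ge1$ with
\begin{equation}\label{e:j}
(C_2+4)e^{-\lambda_1j}<1/4 .
\end{equation}
Set
\[
m_0=(8L+5)^d,\qquad a=16^{-d}(m_0L^d)^{-j},\qquad C_1=8(d+3)/a.
\]

\paragraph{The local model.} Let $K=\lceil e^2\omega_dT\rceil$ and $\ell=(K+9)\delta$, so that $\ell/\delta=N^{o(1)}$. For $x\in\Vb$, run the greedy selection on the sample points in $B(x,\ell)$ only, and let $Q^x$ be the cell of $x$ for this local net. Define
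\[
\kappa(x,x')=\frac{\mathbf 1\{x'\in Q^x\}}{\vol(Q^x)}
\]
if the local net is nonempty and $Q^x\subset\overline B(x,4\delta)$. Otherwise put $\kappa(x,\cdot)=0$. Write $\mathbf P,\mathbf E$ for probability and expectation over the construction. By translation invariance, $\rho_0(\zeta)=\mathbf E\,\kappa(x,x+\zeta)$ does not depend on $x$. Its integral is at most $1$, and tends to $1$ by Lemma \ref{l:net}. We take $\rho=\rho_0/\int\rho_0$. Since $Q^x$ contains a ball of radius $\delta/2$, this density has the properties listed in Theorem \ref{t:cons}. For large $N$ the process \eqref{e:ref} stays in $\Vb$; its law from $x$ is denoted $\bar\Prob_x$.

\paragraph{The learned process.} Given the construction and a cell $Q_0$, draw $X_t$ from $u_{Q_t}$ and put $Q_{t+1}=Q(f(X_t))$. Then $(Q_t)$ is the Markov chain with matrix $\widehat P$. Let $y_t$ be the center of $Q_t$. We write $\Prob_Q$ for the law started from $Q$, and $\Prob_\pi$ for the two-sided stationary law, under which each $X_t$ has law $\mu_N$. A sequence $(x_0,\dots,x_M)$ is \emph{separated} if $|x_s-x_t|>2L\ell$ for all $s\ne t$.

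\subsection{Proofs}
We state six lemmas and deduce the theorems from them. The proofs of the lemmas come afterwards. Lemmas \ref{l:spread} and \ref{l:return} assume (G); Lemmas \ref{l:vol} and \ref{l:noise} assume a dominated splitting.

\begin{lemma}\label{l:net}
There is an event $\Omega_1$, depending only on the Poisson sample, with $\mathbf P(\Omega_1^c)=O(N^{-A})$ for every $A$, on which:
\begin{itemize}
\item[(a)] every $Q\in\St$ with center $y$ satisfies $B(y,\delta/2)\subset Q\subset\overline B(y,2\delta)$;
\item[(b)] for every $x\in f(\Vb)$ we have $Q(x)\in\St$ and $Q^x=Q(x)$.
\end{itemize}
Let $\Omega_2\subset\Omega_1$ be the event that, in addition, $\widehat P(Q,Q')\ge a/2$ whenever $P(Q,Q')\ge a$. If $p\ge C_1\log N$, then $\mathbf P(\Omega_2^c)\le CN^{-3}$.
\end{lemma}

\begin{lemma}\label{l:spread}
There are $\gamma,C>0$ such that the following holds on $\Omega_2$. Let $Q\in\St$ have center $x$, and put $v_i=y_i-f^i(x)$. Let $\theta\in\{0,1\}$ and $0\le s<t$ satisfy
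\[
L^{10t}\le N,\qquad \|Df^t(x)-\theta Df^s(x)\|\ge e^{2\lambda_1t}.
\]
Then for all $z\in\R^d$ and $R\ge1$,
\[
\Prob_Q\big(|v_t-\theta v_s-z|\le R\delta\big)\le CR^Ce^{-\gamma t}.
\]
\end{lemma}

\begin{lemma}\label{l:return}
There is $\beta_1\in(0,1)$ such that on $\Omega_2$, for every stationary vector $\pi$ and every $r\ge1$,
\[
\Prob_\pi\big(|X_r-X_0|\le2L\ell\big)\le\delta^{\beta_1}.
\]
\end{lemma}

\begin{lemma}\label{l:avg}
For every $M\ge1$ and every Borel set $A\subset\Vb^{M+1}$ of separated sequences,
\[
\mathbf E\Big[\mathbf 1_{\Omega_1}\sum_{Q\in\St}\Prob_Q\big((X_0,\dots,X_M)\in A\big)\Big]\le C\delta^{-d}\sup_{x\in\Vb}\bar\Prob_x\big((Y_0,\dots,Y_M)\in A\big),
\]
with $C$ independent of $M$ and $A$.
\end{lemma}

\begin{lemma}\label{l:vol}
Let $0<\eta<1/2$. For all sufficiently small $\eps>0$, all $m\ge1$ and all $z_0,\dots,z_m\in\Lambda$, the following hold with $S=\sum_{t<m}\psi(z_t)$.
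\begin{itemize}
\item[(a)] Suppose $|f(z_t)-z_{t+1}|\le(L+2)\eps$ and $\|A_t-Df(z_t)\|\le L\eps$ for $t<m$. Then $A_{m-1}\cdots A_0$ is invertible, sends $F(z_0)$ to a plane making an angle at most $\eta$ with $F(z_m)$, and multiplies volume on $F(z_0)$ by at least $e^{S-\eta m}$.
\item[(b)] Suppose $|\zeta_t|\le\eps$ for $t<m$, and let $x_{t+1}=f(x_t)+\zeta_t$. The set of $x_0$ for which $|x_t-z_t|<\eps$ for all $0\le t\le m$ has volume at most $C_de^{-S+\eta m}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:noise}
Let $q=\lceil(\log N)^2\rceil$, let $\sigma_N$ be arbitrary probability measures on $\Vb$, and put $\nu_N=q^{-1}\sum_{t=1}^q\sigma_N\Pb^t$. Every weak limit point $\mu$ of $(\nu_N)$ is $f$-invariant, is carried by $\Lambda$, and satisfies \eqref{e:ent}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:cons}]
We may assume $\|\Psi\|_\infty\le1$. Let $M=\lceil\delta^{-\beta_1/3}\rceil$ and
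\[
G(x_0,\dots,x_M)=\frac1M\sum_{t=0}^{M-1}\big(\Psi(x_{t+1})-\Pb\Psi(x_t)\big).
\]
Let $A$ be the set of separated sequences with $|G|>M^{-1/3}$. Under $\bar\Prob_x$ the summands are martingale differences bounded by $2$. Azuma's inequality gives
\[
\bar\Prob_x(A)\le2\exp(-M^{1/3}/8).
\]
This is smaller than any power of $\delta$. By Lemmas \ref{l:net} and \ref{l:avg} and Markov's inequality, with probability at least $1-N^{-2}$ the event $\Omega_2$ holds and $\sum_Q\Prob_Q(A)\le\delta$.

Fix such a construction, and any stationary vector $\pi$. Then $\Prob_\pi(A)\le\delta$. By Lemma \ref{l:return} and stationarity, $(X_0,\dots,X_M)$ fails to be separated with probability at most $(M+1)^2\delta^{\beta_1}$. The mean of $G$ under $\Prob_\pi$ is $\mu_N(\Psi)-\mu_N(\Pb\Psi)$, and $|G|\le2$. Therefore
\[
|\mu_N(\Psi)-\mu_N(\Pb\Psi)|\le M^{-1/3}+2(M+1)^2\delta^{\beta_1}+2\delta\le\delta^{\beta_1/10}.\qedhere
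\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ent}]
Suppose first that $F$ is volume expanding. Choose $n_2$ with $\sum_{t<n_2}\psi(f^tz)\ge3\lambda_0n_2/4$ on $\Lambda$. Take $\eta=\min(\lambda_0,1)/4$ and $\eps$ as in Lemma \ref{l:vol}. Decrease $\eps$ so that any $n_2$ consecutive values of $\psi$ along a sequence in $\Lambda$ with $|f(z_t)-z_{t+1}|\le(L+2)\eps$ have sum at least $\lambda_0n_2/2$.

There is $n_0$ such that $f^{n_0}(\Vb)$ lies within $\eps$ of $\Lambda$. Given $x\in\Vb$, let $z_t\in\Lambda$ be nearest to $f^{n_0+t}(x)$, and let $A_t=Df(f^{n_0+t}x)$. By Lemma \ref{l:vol}(a), $Df^m(f^{n_0}x)$ multiplies volume on $F(z_0)$ by at least $C^{-1}e^{\lambda_0m/4}$. Its norm is thus at least $C^{-1}e^{\lambda_0m/(4d)}$. The first $n_0$ steps cost at most a factor $L^{n_0}$, so (G) holds.

Now assume (G), and let $q=\lceil(\log N)^2\rceil$. For $\phi\in C(\Vb)$ define
\[
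\Psi=\frac1q\sum_{t=1}^q\sum_{n=0}^{t-1}\Pb^n\phi .
\]
This function does not depend on the random construction. It satisfies $\|\Psi\|_\infty\le q\|\phi\|_\infty$ and solves the Poisson equation
\[
\Psi-\Pb\Psi=\phi-\frac1q\sum_{t=1}^q\Pb^t\phi .
\]
Put $\nu_N=q^{-1}\sum_{t=1}^q\mu_N\Pb^t$. By Theorem \ref{t:cons} and the Borel--Cantelli lemma, almost surely, for all large $N$ and all Ulam measures,
\[
|\mu_N(\phi)-\nu_N(\phi)|\le q\,\delta^\beta\|\phi\|_\infty\longrightarrow0 .
\]
Apply this to a countable dense set of $\phi$. Almost surely, every limit measure is then a limit point of the corresponding $\nu_N$. Lemma \ref{l:noise}, with $\sigma_N=\mu_N$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lor}]
We use the following classical facts. Entropy is at most the integral of the sum of the positive Lyapunov exponents \cite{Ruelle}. For a $C^2$ diffeomorphism, a measure that attains this bound and has a positive exponent almost everywhere is SRB \cite{LeY}. Finally, the entropy of an integral of invariant measures is the integral of their entropies, by Jacobs' theorem \cite[Chapter 8]{Walters}.

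The product of the two smallest singular values of $D\varphi_t|_F$ grows exponentially. Hence so does each of the remaining ones, and $F$ is volume expanding. By Theorem \ref{t:ent}, almost surely every limit measure $\mu$ is $f$-invariant and satisfies \eqref{e:ent}. Fix such a $\mu$, and form the flow-invariant measure
\[
\bar\mu=\frac1\tau\int_0^\tau(\varphi_s)_*\mu\,ds .
\]
Since $\varphi_s$ commutes with $f$, each $(\varphi_s)_*\mu$ has the same entropy as $\mu$. With $J_s=\log|\det D\varphi_s|_F|$, the chain rule gives $\psi\circ\varphi_s-\psi=J_s\circ f-J_s$. So each $(\varphi_s)_*\mu$ also gives $\psi$ the same integral as $\mu$. Thus $\bar\mu$ satisfies \eqref{e:ent}.

Let $\nu$ be an ergodic measure of the flow on $\Lambda$. If $\nu$ sits at an equilibrium, then $h_\nu(f)=0<\int\psi\,d\nu$. Otherwise the flow direction has exponent zero. The exponents on $E$ are negative, so zero is an exponent on $F$. Any two exponents on $F$ have positive sum, so all the others on $F$ are positive. Hence $\int\psi\,d\nu$ is the sum of the positive exponents of $f$, and $h_\nu(f)\le\int\psi\,d\nu$.

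It follows that almost every ergodic component of $\bar\mu$ is of the second kind and attains equality. These components are SRB measures, so $\bar\mu=\mu_*$. If $\mu_*$ is ergodic for $f$, it is an extreme point of the $f$-invariant probabilities. Then $(\varphi_s)_*\mu=\mu_*$ for almost every $s$, and so $\mu=\mu_*$. By compactness, $\mu_N\to\mu_*$.

An ergodic flow has a non-ergodic time-$\tau$ map only if $\alpha\tau\in2\pi\mathbb Z$ for one of its countably many nonzero eigenfrequencies $\alpha$. This excludes countably many $\tau$. The attractor of \eqref{e:lorenz} is singular-hyperbolic \cite{Tucker,MPP} and its physical measure is mixing \cite{LMP}, so in that case no $\tau$ is excluded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:net}]
The use of time-ordered chains to localize a greedy packing is standard; see \cite{Penrose}. Call distinct sample points $z_0,\dots,z_k$ a \emph{chain with $k$ steps} if their arrival times decrease and $|z_i-z_{i+1}|<\delta$. Let $\Omega_1$ be the event that every point of $\Vb$ is within $\delta$ of a sample point, and that there is no chain with $K$ steps.

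Covering $\Vb$ by $O(N^d)$ cubes of diameter $\delta$ shows that the first condition fails with probability at most $CN^de^{-T/C}$. The expected number of chains with $K$ steps is at most
\[
TN^d\vol(D)\frac{(\omega_dT)^K}{(K+1)!}\le CTN^de^{-K}.
\]
Both bounds are $O(N^{-A})$ for every $A$.

On $\Omega_1$, each sample point is within $\delta$ of the net, so each point of $\Vb$ is within $2\delta$ of it. The net is $\delta$-separated, and (a) follows. Let $x\in f(\Vb)$, and let $y$ be the center of $Q(x)$. Then $B(y,3\delta)\subset V$, so $Q(x)\cap B(y,3\delta)\subset\overline B(y,2\delta)$. Voronoi cells are star-shaped about their centers. Therefore $Q(x)\subset\overline B(y,2\delta)$ and $Q(x)\in\St$.

Suppose a sample point of $B(x,\ell)$ is accepted in just one of the full and the local selections. Then some earlier sample point at distance less than $\delta$ either lies outside $B(x,\ell)$ or is again accepted in just one of them. Iterating, we obtain a chain that leaves $B(x,\ell)$. Such a chain cannot start in $B(x,9\delta)$, so the two nets agree in that ball. This ball contains every net point that competes with $y$ for a point of $B(y,3\delta)$. Hence $Q^x$ and $Q(x)$ agree in $B(y,3\delta)$, and star-shapedness gives $Q^x=Q(x)$.

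On $\Omega_1$ there are at most $CN^d$ pairs with $P(Q,Q')\ge a$. For each of them, Chernoff's bound shows that $\widehat P(Q,Q')<a/2$ has conditional probability at most $e^{-pa/8}\le N^{-d-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:spread}]
The idea is to find many times at which the chain can move, with probability bounded below, further from the target than all later steps can repair.

\emph{Step 1: following a ball.} Let $B$ be a ball of radius $\delta/8$ in a cell of $\St$. We claim that for some $x'\in B$, the chain started in this cell follows the cells of $f(x'),\dots,f^j(x')$ with probability at least $(a/2)^j$.

The image of a cell has diameter at most $4L\delta$. By Lemma \ref{l:net} and a volume count, it meets at most $m_0$ cells. So some itinerary $Q'_0,\dots,Q'_j$ is shared by a set $B'\subset B$ with $\vol(B')\ge m_0^{-j}\omega_d(\delta/8)^d$. For $i<j$, the set $f^i(B')$ lies in $Q'_i\cap f^{-1}Q'_{i+1}$ and has volume at least $L^{-dj}\vol(B')$. Since $\vol(Q_i')\le\omega_d(2\delta)^d$, we get $P(Q'_i,Q'_{i+1})\ge a$. The claim follows from the definition of $\Omega_2$.

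\emph{Step 2: linearization.} Put $x_i=f^i(x)$ and $A_i=Df(x_i)$. Every possible transition satisfies $|y_{i+1}-f(y_i)|\le2(L+1)\delta\le3L\delta$. Since $v_0=0$, induction gives
\begin{equation}\label{e:v}
|v_i|\le6L^i\delta .
\end{equation}
As $L^{10t}\le N$, we have $L|v_i|^2\le\delta$ for $i\le t$. Thus $e_i=v_{i+1}-A_iv_i$ satisfies $|e_i|\le4L\delta$.

Choose a unit row vector $\xi$ with $|\xi(Df^t(x)-\theta Df^s(x))|\ge e^{2\lambda_1t}$. Define row vectors backwards by
\[
w_t=\xi,\qquad w_i=w_{i+1}A_i-\theta\,\mathbf 1\{i=s\}\,\xi .
\]
Then $|w_0|\ge e^{2\lambda_1t}$. Let $Z_i=\sum_{k<i}w_{k+1}e_k$, which is determined by $Q_0,\dots,Q_i$. Since
\begin{equation}\label{e:tel}
w_{k+1}e_k=w_{k+1}v_{k+1}-w_kv_k-\theta\,\mathbf 1\{k=s\}\,\xi v_s,
\end{equation}
we have $Z_t=\xi(v_t-\theta v_s)$. It suffices to bound the probability of the event $H=\{|Z_t-\xi z|\le R\delta\}$.

\emph{Step 3: record times.} This step is a form of Pliss's lemma \cite{Pliss}. Call $i<t$ a \emph{record} if $|w_k|\le e^{-\lambda_1(k-i)}|w_i|$ for all $i\le k\le t$. Let
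\[
b_i=\max_{i\le k\le t}e^{\lambda_1(k-i)}|w_k|\ge1 .
\]
If $i$ is not a record, then $b_i=e^{\lambda_1}b_{i+1}$. If it is, then $b_i=|w_i|\le(L+1)b_{i+1}$. Since $b_t=1$ and $b_0\ge e^{2\lambda_1t}$, there are at least $\lambda_1t/\log(L+1)$ records.

Discard the records with $i\le s<i+j$ and those with $t-i<j+\lambda_1^{-1}\log R$. From the rest, keep every $j$-th one. We obtain a deterministic set $I$ of records, at mutual distance at least $j$, with
\begin{equation}\label{e:I}
|I|\ge\frac1j\Big(\frac{\lambda_1t}{\log(L+1)}-2j-\frac{\log R}{\lambda_1}\Big).
\end{equation}

\emph{Step 4: one chance to miss at each record.} Fix $i\in I$ and put $\Delta=\delta|w_i|e^{-\lambda_1j}$. Since $|w_i|\ge e^{\lambda_1(t-i)}$, we have $R\delta\le\Delta$. Moreover,
\[
|Z_t-Z_{i+j}|\le4L\delta\sum_{k>i+j}|w_k|\le C_2\Delta .
\]
So $H$ is contained in $H_i=\{|Z_{i+j}-\xi z|\le(C_2+1)\Delta\}$.

Condition on $Q_0,\dots,Q_i$. Because $s\notin[i,i+j)$, we have $w_i=w_{i+j}Df^j(x_i)$, and \eqref{e:tel} gives $Z_{i+j}=Z_i+w_{i+j}v_{i+j}-w_iv_i$. Suppose $x'\in Q_i$ and $f^j(x')\in Q_{i+j}$. By \eqref{e:v}, $|x'-x_i|\le8L^t\delta$, so the Taylor remainder of $f^j$ between these points is at most $\delta$. Also $|y_{i+j}-f^j(x')|\le2\delta$. Hence
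\begin{equation}\label{e:Z}
|Z_{i+j}-Z_i-w_i(x'-y_i)|\le3\delta|w_{i+j}|\le3\Delta .
\end{equation}

Let $B\subset Q_i$ be the ball of radius $\delta/8$ centered at $y_i\pm\frac{3\delta}{8}w_i^{\mathsf T}/|w_i|$, where the sign is that of $Z_i-\xi z$ (either sign if this is zero). For every $x'\in B$,
\[
|Z_i-\xi z+w_i(x'-y_i)|\ge\delta|w_i|/4>(C_2+4)\Delta,
\]
by \eqref{e:j}. In view of \eqref{e:Z}, the event $H_i$ fails whenever the chain follows the cells of such an $x'$ for $j$ steps. Step 1 gives
\[
\Prob_Q(H_i\mid Q_0,\dots,Q_i)\le1-(a/2)^j .
\]
The event $H_i$ is decided by the next time in $I$. Therefore $\Prob_Q(H)\le(1-(a/2)^j)^{|I|}$, and \eqref{e:I} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:return}]
Put
\[
R=\frac{2L\ell}{\delta}+4=N^{o(1)},\qquad k_0=\Big\lceil\frac{4d\log L}{\lambda}\Big\rceil,\qquad n=\Big\lfloor\frac{\log N}{10(k_0+2)\log L}\Big\rfloor .
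\]
The event in the lemma implies $|y_r-y_0|\le R\delta$. We show that this has probability at most $CR^Ce^{-\gamma n}$. That suffices, since $n$ is of order $\log N$.

\emph{Long lags: $r\ge n$.} By stationarity we may consider $|y_n-y_{n-r}|$. Condition on the cells up to time $0$, which determine $y_{n-r}$. By (G), Lemma \ref{l:spread} applies with $t=n$ and $\theta=0$, and gives the bound.

\emph{Short lags: $r<n$.} Let $k=\max(k_0,\lceil n/r\rceil)$, $s=kr$ and $t=s+r$. Then $n\le s<t\le(k_0+2)n$ and $t\le2s$; in particular $L^{10t}\le N$. By stationarity we may consider $|y_t-y_s|$. Condition on $Q_0$, with center $x$, and put $x_i=f^i(x)$.

If $|y_t-y_s|\le R\delta$ has positive conditional probability, then $|x_t-x_s|\le(R+12L^t)\delta$ by \eqref{e:v}. Going backwards along the orbit,
\[
|x_{i+r}-x_i|\le13RL^{2t}\delta\qquad(0\le i\le s).
\]
Thus each $x_i$ with $i<t$ is within $13tRL^{2t}\delta$ of $x_{i\bmod r}$. Let $W=Df^r(x)$. Comparing the products factor by factor, we get
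\begin{equation}\label{e:per}
\|Df^s(x)-W^k\|,\ \ \|Df^t(x)-W^{k+1}\|\le13t^2RL^{3t}\delta\le1 .
\end{equation}

Let $\varrho$ be the spectral radius of $W$. In Schur form, $W$ is the sum of a diagonal matrix of norm $\varrho$ and a strictly upper triangular matrix of norm at most $2L^r$. Any product containing $d$ factors of the second kind vanishes. Together with (G) and \eqref{e:per}, this yields
\[
c_0e^{\lambda s}-1\le\|W^k\|\le d\,(2kL^r)^d\max(1,\varrho)^k .
\]
Here $L^{rd}\le e^{\lambda s/4}$ because $k\ge k_0$. Also $k\le s$ and $s\ge n\to\infty$. It follows that $\varrho\ge e^{\lambda r/2}$. An eigenvalue of modulus $\varrho$ shows that $\|W^{k+1}-W^k\|\ge\varrho^k(\varrho-1)$. Using \eqref{e:per} again,
\[
\|Df^t(x)-Df^s(x)\|\ge(e^{\lambda/2}-1)e^{\lambda s/2}-2\ge e^{2\lambda_1t}.
\]
Lemma \ref{l:spread}, with $\theta=1$ and $z=x_s-x_t$, gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:avg}]
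Fix the net in $\Omega_1$. The points of a separated sequence lie in distinct cells. So $\Prob_Q(A)$ is a sum, over sequences of distinct cells $Q_0=Q,Q_1,\dots,Q_M$, of the integrals
\[
\int\mathbf 1_A(x_0,\dots,x_M)\prod_{t<M}\mathbf 1\{f(x_t)\in Q_{t+1}\}\prod_{t\le M}u_{Q_t}(dx_t).
\]
The measures $u_{Q_t}$ of distinct cells are independent, and the mean of each is normalized volume. Averaging over the sample points therefore replaces each $u_{Q_t}$ by normalized volume. After summing over $Q$, Lemma \ref{l:net} bounds the result by
\[
C\delta^{-d}\int_A\prod_{t<M}\kappa(f(x_t),x_{t+1})\,dx_0\cdots dx_M .
\]
This expression is nonnegative and is defined for every Poisson sample, so we may drop $\mathbf 1_{\Omega_1}$. For a separated sequence the balls $B(f(x_t),\ell)$ are disjoint, and the factors are independent. The mean of their product is
\[
\prod_{t<M}\rho_0(x_{t+1}-f(x_t))\le\prod_{t<M}\rho(x_{t+1}-f(x_t)).
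\]
The right side is the density of $(Y_1,\dots,Y_M)$ under $\bar\Prob_{x_0}$. Integrating over $x_0\in\Vb$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:vol}]
(a) Each $A_t$ is invertible when $\eps$ is small. Consider the cones
\[
\mathcal C_\alpha(z)=\{v^E+v^F:\ v^E\in E(z),\ v^F\in F(z),\ |v^E|\le\alpha|v^F|\}.
\]
By domination there are $C_3\ge1$ and $n_1\ge1$ such that $Df^i(z)$ maps $\mathcal C_\alpha(z)$ into $\mathcal C_{C_3\alpha}(f^iz)$ for every $i$, and into $\mathcal C_{\alpha/2}(f^iz)$ for $i=n_1$. Fix $\alpha>0$. By uniform continuity, if $\eps$ is small then $A_{t+i-1}\cdots A_t$ maps $\mathcal C_\alpha(z_t)$ into $\mathcal C_{2C_3\alpha}(z_{t+i})$ for $i\le n_1$, and into $\mathcal C_\alpha(z_{t+i})$ for $i=n_1$.

By induction, $F_t=A_{t-1}\cdots A_0F(z_0)$ lies in $\mathcal C_{2C_3\alpha}(z_t)$ for all $t\le m$. Choose $\alpha$, and then $\eps$, small enough. The angle between $F_t$ and $F(z_t)$ is then at most $\eta$, and the Jacobian of $A_t$ on $F_t$ is at least $e^{\psi(z_t)-\eta}$. Multiply these Jacobians.

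(b) Let $U$ be the set in question. It is open, and we may assume it is nonempty, which forces $|f(z_t)-z_{t+1}|\le(L+2)\eps$. Fix an affine plane $\Pi$ parallel to $F(z_0)$. For $x_0\in U\cap\Pi$, let $\Theta(x_0)$ be the orthogonal projection of $x_m-z_m$ onto $F(z_m)$.

For two points of $U\cap\Pi$ we have $x_{t+1}-x'_{t+1}=A_t(x_t-x'_t)$, where $A_t$ is the average of $Df$ over a segment in $B(z_t,\eps)$. By (a), if $x_0\ne x_0'$ then $x_m-x'_m$ is nonzero and makes an angle at most $\eta$ with $F(z_m)$. So $\Theta$ is injective. By (a) with $A_t=Df(x_t)$, its Jacobian is at least $2^{-d}e^{S-\eta m}$. Its range lies in a ball of radius $\eps$. Hence $U\cap\Pi$ has measure at most $C_de^{-S+\eta m}$ in $\Pi$. Integrate over the planes $\Pi$ that meet $B(z_0,\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:noise}]
Pass to a subsequence along which $\nu_N\to\mu$. For continuous $\phi$ we have $|\nu_N(\Pb\phi-\phi)|\le2\|\phi\|_\infty/q$, and $\Pb\phi\to\phi\circ f$ uniformly. So $\mu$ is invariant, and hence carried by $\Lambda$.

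Extend $\psi$ continuously to $\Vb$. Fix $\eta$, and take $\eps$ as in Lemma \ref{l:vol}, so small that $\psi$ changes by at most $\eta$ over distances $\eps$. Let $\mathcal A$ be a finite partition of $\Vb$ into sets of diameter less than $\eps/2$ with $\mu$-null boundaries. For each atom at distance less than $\eps/2$ from $\Lambda$, choose a point of $\Lambda$ at distance less than $\eps$ from all of its points.

Run \eqref{e:ref} with $Y_0\sim\sigma_N$. There is $n_0\ge1$ such that, for large $N$, every $Y_t$ with $t\ge n_0$ is at distance less than $\eps/2$ from $\Lambda$. This is because $Y_t$ is within $o(1)$ of $f^{n_0}(Y_{t-n_0})$. Consider the random word $\mathbf w=(\mathcal A(Y_t))_{n_0\le t\le q}$, and write $H$ for Shannon entropy.

The variable $Y_{n_0}$ has density at most $C\delta^{-d}$ and is independent of the later noise. Condition on that noise and apply Lemma \ref{l:vol}(b). A possible word, whose atoms have the chosen points $z_t$, then has probability at most
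\[
C\delta^{-d}\exp\Big(-\sum_{t=n_0}^{q-1}\psi(z_t)+\eta q\Big).
\]
Taking the mean of minus the logarithm gives
\begin{equation}\label{e:lower}
H(\mathbf w)\ge q\,\nu_N(\psi)-2\eta q-O(\log N).
\end{equation}

For the upper bound we use Misiurewicz's block argument (see \cite[Chapter 8]{Walters}). Fix $k$. Cut $\mathbf w$ into blocks of length $k$, use subadditivity of $H$, and average over the $k$ possible offsets. Concavity of $H$ then gives
\begin{equation}\label{e:upper}
H(\mathbf w)\le\frac qk\,H(\mathbf b_N)+2k\log|\mathcal A|,
\end{equation}
where $\mathbf b_N$ is the word of atoms visited in $k$ consecutive times by the process \eqref{e:ref} started from $\nu_N$. The noise tends to zero and the boundaries are $\mu$-null, so $H(\mathbf b_N)\to H_\mu(\bigvee_{i<k}f^{-i}\mathcal A)$. Divide \eqref{e:lower} and \eqref{e:upper} by $q$, and recall that $q/\log N\to\infty$. We obtain
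\[
\frac1kH_\mu\Big(\bigvee_{i<k}f^{-i}\mathcal A\Big)\ge\int\psi\,d\mu-2\eta .
\]
Letting $k\to\infty$ gives $h_\mu(f)\ge\int\psi\,d\mu-2\eta$, and $\eta$ is arbitrary.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{The Lorenz Attractor with Too Few Paths}
The origin is an equilibrium inside the attractor of \eqref{e:lorenz}. If too few paths are run, its cell occasionally becomes absorbing.

\begin{proposition}\label{p:sharp}
Suppose that $f$ has a fixed point $x_*\in V$, that the runs for different $N$ are independent, and that $1\le p\le\log N/(d\log(8L))$ for large $N$. Then almost surely the Dirac mass at $x_*$ is a limit measure.
\end{proposition}

\begin{proof}
With probability tending to $(16L)^{-d}$, the event $\Omega_1$ holds and the earliest sample point in $B(x_*,2\delta)$ lies in $B(x_*,\delta/(8L))$. This point is then accepted, and its cell $Q\in\St$ contains $B(x_*,\delta/4)$. The ball $B(x_*,\delta/(4L))$ is mapped into $Q$, and fills a fraction at least $(8L)^{-d}$ of $Q$. So $\widehat P(Q,Q)=1$ with conditional probability at least $(8L)^{-dp}\ge1/N$. By the second Borel--Cantelli lemma this happens for infinitely many $N$. Each time it does, $u_Q$ is an Ulam measure.
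\end{proof}

Together with Theorem \ref{t:lor}, this shows that $\log(1/\delta)$ is the right order for the number of paths per cell on the Lorenz attractor.

\subsection{Attractors with a Neutral Center}
Suppose $\Lambda$ has a dominated splitting $E^s\oplus E^c\oplus E^u$, with $E^s$ uniformly contracted and $E^u\ne0$ uniformly expanded. Suppose also that all exponents on $E^c$ vanish, for every invariant measure. Examples are time-$\tau$ maps of hyperbolic attractors of flows, and extensions of hyperbolic attractors by rotations of a torus.

Theorem \ref{t:ent} applies with $F=E^u$, and $\int\psi\,d\mu$ is the integrated sum of the positive exponents. By \cite{Ruelle,LeY}, almost surely every limit measure is an SRB measure of $f$. When $f$ has only one, Ulam's method converges to it.

\section{Extensions and Discussion}\label{s:disc}

Our theorems concern random nets. We do not decide whether Ulam's method converges for the Lorenz attractor on a prescribed cubic grid. Lemmas \ref{l:spread} and \ref{l:return} use only the shape of the cells and the bound on $\widehat P$, so what is missing for such a grid is a substitute for the independence in Lemma \ref{l:avg}.

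Theorem \ref{t:cons} is quantitative, but Theorem \ref{t:lor} gives no rate. A polynomial rate would follow from two estimates on the process \eqref{e:ref} alone: a polynomial rate of convergence of its stationary law to $\mu_*$, and a bound $\delta^{-o(1)}$ on the solutions of its Poisson equation.

Finally, attractors with tangencies, such as those of the H\'enon family, have no dominated splitting and are not covered by Theorem \ref{t:ent}. Lemma \ref{l:spread} needs growth of the derivative only along the stretch of orbit under consideration, so it may still be useful in that setting.

\end{document}
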